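\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}

\title{Constant factor approximations for $k$-means\\ with hard non-uniform load constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known polynomial time algorithms that respect hard, non-uniform bounds on the loads of facilities need the connection cost to be a metric, which excludes the $k$-means objective. We give constant factor algorithms for every fixed power of an arbitrary metric. For $k$-means with non-uniform lower bounds, and for facility location with non-uniform hard capacities, they run in polynomial time and violate no constraint. For $k$-means with non-uniform hard capacities we obtain a constant factor without violations in time $2^{\delta k}n^{\OO(1)}$, for every fixed $\delta>0$, and in polynomial time with $(1+\eps)k$ facilities. We do not obtain polynomial time and exactly $k$ capacitated facilities simultaneously.
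\end{abstract}

\section{Introduction}

Algorithms for clustering with hard load constraints spend most of their effort on rerouting. A client takes the place of a second client, the second displaces a third, and so on. If the costs form a metric, such a chain can be replaced by a direct connection, so it does not matter how many chains pass through one client. For squared distances this fails: shortcutting $h$ steps may multiply the cost by $h$. As a result, much less is known for $k$-means than for $k$-median.

We work with chains that are not shortcut, and show that they can be turned into an assignment at a price depending only on how heavily each client is used. This leads to constant factor approximations for several load-constrained problems.

\subsection{Problems overview and previous work}

We are given facilities $F$, clients $C$ and a rational metric $d$ on $F\cup C$, in which distinct points may coincide. The input size is $n$. Fix an integer $p\ge1$ and let $c(x,y)=d(x,y)^p$. Thus $p=1$ is the median objective and $p=2$ is the means objective. \emph{Constants hidden in $\OO(\cdot)$ depend only on $p$.}

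A solution opens a set $S\subseteq F$, each facility at most once, and chooses an assignment $\sigma\colon C\to S$. Its connection cost is $\sum_j c(j,\sigma(j))$, and the \emph{load} of $i\in S$ is $|\sigma^{-1}(i)|$. We consider three problems, always assuming that the instance is feasible.
\begin{itemize}
\item \textsc{Capacitated Facility Location}: the load of $i$ is at most $u_i$, and we minimize the connection cost plus the opening cost $\sum_{i\in S}\varphi_i$.
\item \textsc{Lower-Bounded $k$-Clustering}: $|S|\le k$, the load of each $i\in S$ is at least $L_i$, and we minimize the connection cost.
\item \textsc{Capacitated $k$-Clustering}: $|S|\le k$, the load of $i$ is at most $u_i$, and we minimize the connection cost.
\end{itemize}
The bounds $u_i$ and $L_i$ are arbitrary positive integers. Our randomized algorithms always return a feasible solution. Their cost and running time are bounded in expectation.

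\paragraph{Capacitated facility location}
For $p=1$, constant factors follow from local search~\cite{PTW} and from the flow relaxation of An, Singh and Svensson~\cite{ASS}. Both analyses shortcut long paths. To our knowledge, no constant factor was known for $p=2$ with non-uniform hard capacities.

\begin{thm}\label{thm:cfl}
\textsc{Capacitated Facility Location} has a randomized polynomial time $\OO(1)$-approximation for every fixed $p$.
\end{thm}

\paragraph{Lower bounds}
For $p=1$, Svitkina~\cite{Svi} gave a constant factor for facility location with uniform lower bounds, and Li~\cite{LiLB} did so for non-uniform ones. Arutyunova and Schmidt~\cite{AS} transferred such guarantees to $k$-median. For $k$-means their algorithms either violate the lower bounds by a constant factor or assign clients more than once. We need neither relaxation.

\begin{thm}\label{thm:lb}
\textsc{Lower-Bounded $k$-Clustering} has a randomized polynomial time $\OO(1)$-approximation for every fixed $p$.
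\end{thm}

\paragraph{Capacities together with a bound on $k$}
For $p=1$, the best published polynomial time ratio without violations is $\OO(\log k)$~\cite{ABMMW}. Constant factors are known if the number of facilities or the capacities may be exceeded by a factor of $1+\eps$~\cite{Li16,DeL,DaL}. In particular, Dai and Li~\cite{DaL} achieve $\OO(\eps^{-5})$ with $(1+\eps)k$ hard-capacitated facilities. Cheng, Mo and Ding~\cite{CMD} study capacitated clustering with $(1+\eps)k$ centers in low dimension. The next theorem covers all powers and all metrics.

\begin{thm}\label{thm:eps}
For every $\eps\in(0,1]$, one can solve \textsc{Capacitated $k$-Clustering} in polynomial time with at most $(1+\eps)k$ facilities, no capacity violation, and cost $\OO(\eps^{-p-4})\cdot\OPT$.
\end{thm}

\subsection{Parameterized complexity}

Adamczyk, Byrka, Marcinkowski, Meesum and W{\l}odarczyk~\cite{ABMMW} showed that violations can be avoided in time $k^{\OO(k)}n^{\OO(1)}$, with ratio $7+\eps$ for capacitated $k$-median. They also asked for a single-exponential algorithm. Cohen-Addad and Li~\cite{CL} improved the ratio to $3+\eps$ and obtained $9+\eps$ for capacitated $k$-means, with the same form of running time. We show that a constant ratio is attainable with the base of the exponential arbitrarily close to one.

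\begin{thm}\label{thm:fpt}
For every integer $r\ge2$, \textsc{Capacitated $k$-Clustering} has a deterministic $\OO(r^p)$-approximation, without violations, running in time $2^{\OO(k/r)}n^{\OO(1)}$. This remains true if the facilities have lower bounds as well as capacities.
\end{thm}

\subsection{Organization of the paper}

Section~\ref{sec:relay} contains the lemma about chains on which all four theorems rest. Shifting along paths is familiar from capacitated $k$-center~\cite{CHK}. The lemma is also a discrete relative of the known comparison between Wasserstein distances and negative Sobolev norms~\cite{Pey}.

Section~\ref{sec:poly} proves Theorems~\ref{thm:cfl} and~\ref{thm:lb}. The relaxation and the choice of a partial assignment are adapted from~\cite{ASS}. The new ingredient is a rounding procedure that never leaves the paths of the fractional solution and keeps their congestion bounded. For lower bounds we follow the outline of Li's reduction~\cite{LiLB}, replacing its shortcuts by our lemma.

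Section~\ref{sec:cap} proves Theorems~\ref{thm:eps} and~\ref{thm:fpt}. It extends the $\ell$-centered instances of~\cite{ABMMW}: only $k/r$ centers remain, and each carries a tree instead of a star. Grouping by Kruskal's algorithm comes from~\cite{Li16,DaL}.

\section{Relayed assignments}\label{sec:relay}

For two nonnegative measures $\mu,\nu$ of equal mass on a finite metric, let $W(\mu,\nu)$ be the minimum cost of transporting $\mu$ to $\nu$ by direct shipments, at cost $c(x,y)$ per unit. We use three standard properties.
\begin{itemize}
\item $W^{1/p}$ is continuous and obeys the triangle inequality.
\item $W(a\mu+\kappa,a\nu+\kappa)\le aW(\mu,\nu)$ for every $a\ge0$ and every measure $\kappa$.
\item A transportation problem with integral supplies and integral load bounds has an integral optimum, computable in polynomial time.
\end{itemize}
By the last property it is enough to construct fractional assignments.

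\begin{definition}
Consider \emph{carriers} $a$ with masses $\mu_a>0$, and \emph{sites} $b$, all placed in the metric. A \emph{relay flow} is a flow on the complete bipartite graph between carriers and sites, with arcs in both directions. It has net outflow $\mu_a$ at each carrier and net inflow $\nu_b\ge0$ at each site. We write $z_{ab}$ for the total flow on the two arcs between $a$ and $b$. The \emph{congestion} of $a$ is $\gamma_a=\sum_b z_{ab}/\mu_a\ge1$.
\end{definition}

\begin{lem}[Going back to a direct assignment]\label{lem:relay}
Every relay flow satisfies $W(\mu,\nu)=\OO(\mathcal E)$, where
\[
\mathcal E=\sum_{a,b}z_{ab}\,\gamma_a^{p-1}\,c(a,b).
\]
\end{lem}

\begin{proof}
Decompose the flow into simple paths from carriers to sites, discarding cycles. For a path $a_0,b_0,a_1,\dots,a_h,b_h$, lay consecutive half-open intervals of lengths $1/\gamma_{a_1},\dots,1/\gamma_{a_h}$ on the real line. Choose $\theta\in[0,1)$ uniformly and cut the path at $a_i$ if the interval of $a_i$ meets $\theta+\mathbb Z$. This happens with probability $1/\gamma_{a_i}$.

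Give an edge $ab$ the weight $1/\gamma_a$. The intervals of the interior carriers of a piece have total length at most $1$, so the edges of the piece weigh at most $4$ in total. By H\"older's inequality, a direct shipment between the ends of the piece costs at most
\[
\Bigl(\sum_{ab}d(a,b)\Bigr)^p\le4^{p-1}\sum_{ab}\gamma_a^{p-1}c(a,b)
\]
per unit, where the sums run over the piece.

Replace every piece by a direct shipment and average over $\theta$. The expected amount $q_a$ cut at $a$ is at most $\sum_b z_{ab}/\gamma_a=\mu_a$. We have transported $\mu+q$ to $\nu+q$. Adding the stationary mass $\mu-q$ gives
\[
W(2\mu,\mu+\nu)\le4^{p-1}\mathcal E.
\]

Now let $\mu^t=2^{-t}\mu+(1-2^{-t})\nu$. The measures $\mu^t$ and $\mu^{t+1}$ arise from $2\mu$ and $\mu+\nu$ by scaling with $2^{-t-1}$ and adding $(1-2^{-t})\nu$. Since $\mu^0=\mu$ and $\mu^t\to\nu$,
\[
W(\mu,\nu)^{1/p}\le\sum_{t\ge0}\bigl(2^{-t-1}4^{p-1}\mathcal E\bigr)^{1/p}=\OO(\mathcal E^{1/p}).\qedhere
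\]
\end{proof}

\begin{cor}\label{cor:relay}
Let $f$ be a flow between points with masses $\mu_v>0$. Suppose that $\out(v)\le3\mu_v$ and $\nu_v:=\mu_v-\out(v)+\inn(v)\ge0$ for all $v$. Then $W(\mu,\nu)=\OO\bigl(\sum_{v,w}f_{vw}c(v,w)\bigr)$.
\end{cor}

\begin{proof}
Place a carrier and a site at each point. Carrier $v$ sends $\mu_v$ to site $v$. Route $f_{vw}$ from site $v$ through carrier $v$ to site $w$. All congestions are at most $7$.
\end{proof}

We also need an uncapacitated solution. Local search chooses at most $k$ of the clients as centers so that the sum of $p$-th powers of distances is within $\OO(1)$ of the best such choice~\cite{GT}. Moving each optimal facility to its nearest client at most doubles every connection distance. Hence the following holds for both $k$-clustering problems.

\begin{fact}\label{fact:unc}
In polynomial time one can find $S_0\subseteq C$ with $|S_0|\le k$ and $\sum_j c(j,S_0)=\OO(\OPT)$.
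\end{fact}

\section{Constant factor approximation in polynomial time}\label{sec:poly}

We first describe the linear programming subroutine. We then round its output to prove Theorem~\ref{thm:cfl}, and use that theorem twice to prove Theorem~\ref{thm:lb}.

\subsection{Residual flow subroutine}

Consider \textsc{Capacitated Facility Location}, with costs scaled to integers. For a bound $B$, let $P_B$ consist of the vectors $(x,y)\in[0,1]^{F\times C}\times[0,1]^F$ with
\[
\sum_i x_{ij}=1\quad(j\in C),\qquad \sum_i\varphi_iy_i+\sum_{i,j}c(i,j)x_{ij}\le B.
\]
Given such a point, put $I=\{i:y_i\ge1/16\}$. Compute a maximum fractional partial assignment $g$ of the clients to $I$ that respects the capacities and satisfies $g_{ij}\le2x_{ij}$.

Let $C'$ and $F'\subseteq I$ be the clients and facilities reachable in the residual graph from the clients that are not fully assigned. By maximality:
\begin{itemize}
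\item every facility in $F'$ is full and receives flow only from $C'$;
\item every client outside $C'$ is fully assigned to $I\setminus F'$;
\item $g_{ij}=2x_{ij}$ for $j\in C'$ and $i\in I\setminus F'$.
\end{itemize}
The \emph{residual demand} of $j\in C'$ is $r_j=1-\sum_{i\in F'}g_{ij}$.

For every $i\notin F'$ we ask for a flow $f^i$ with sink $i$. It may use the arcs from $C'$ to $F'\cup\{i\}$ and the arcs from $F'$ to $C'$. It has net outflow $a_{ij}\ge0$ at $j\in C'$ and is conserved at $F'$. We require
\begin{equation}\label{eq:sys}
\begin{gathered}
\sum_i a_{ij}=r_j,\qquad \sum_i f^i(j\to i')\le x_{i'j},\qquad \sum_i f^i(i'\to j)\le g_{i'j},\\
a_{ij}\le y_ir_j,\qquad \sum_j a_{ij}\le y_iu_i,\qquad f^i(i'\to j)\le y_i\,g_{i'j}.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:lp}
In polynomial time one can find $B\le2\,\OPT$, a point $(x,y)\in P_B$, and a solution of the system~\eqref{eq:sys} built from this point.
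\end{lem}

\begin{proof}
Fix $g$, $C'$ and $F'$. Then~\eqref{eq:sys} is linear in $(x,y,f,a)$. We claim that it is solvable for every integral solution $(x^*,y^*)$ of the problem.

Put $x^*$ on the arcs leaving $C'$ and $g$ on the arcs from $F'$ to $C'$. Client $j$ has net outflow $r_j$. Each facility of $F'$ has nonnegative net outflow, because $g$ fills it. Thus all sinks lie outside $F'$. Decompose the flow into paths and keep those starting at clients. Let $f^i$ consist of the kept paths ending at $i$. It vanishes unless $y_i^*=1$, and all constraints hold.

Run the ellipsoid method~\cite{GLS} on the convex hull of the integral solutions of cost at most $B$. A query outside $P_B$ is separated directly. For any other query, build and test~\eqref{eq:sys}. If it is infeasible, Farkas' lemma gives an inequality in $(x,y)$ that the query violates and that, by the claim, is valid for the hull. If it is feasible, stop.

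For $B\ge\OPT$ the hull is nonempty, so we stop successfully within polynomial time. Try $B=0,1,2,4,\dots$ until this happens.
\end{proof}

\subsection{Capacities}

We construct a relay flow whose carriers are the clients, each of mass one, and whose sites are the facilities. Open $I$, at cost at most $16B$. Assign the clients outside $C'$ according to $g$, and keep $g$ between $C'$ and $F'$. It remains to route the residual demands.

Decompose each $f^i$ into paths, discarding cycles. Call a client with $r_j>0$ \emph{easy} if at least half of its residual demand reaches $I$, and \emph{hard} otherwise.

An easy client uses its paths to $I$, scaled by at most $2$. A facility $i\in I\setminus F'$ receives in this way at most $2\sum_{j\in C'}x_{ij}=\sum_{j\in C'}g_{ij}$. That much of its capacity is still free.

For a hard client, keep its paths to $F\setminus I$ and scale them by at most $2$, so that they carry $r_j$. From now on $f^i$ and $a_{ij}$ refer to these paths only. Put $w_i=2y_i<1/8$ and $A_i=\sum_j a_{ij}$, and ignore facilities with $A_i=0$. From~\eqref{eq:sys} we get:
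\begin{enumerate}
\item[(a)] $\sum_i a_{ij}=r_j$, $a_{ij}\le w_ir_j$ and $A_i\le w_iu_i$;
\item[(b)] the total flow of $f^i$ on the edges at any one client is at most $2w_i$;
\item[(c)] all the flows together use an edge $e$ to the extent of at most $2(x_e+g_e)\le6x_e$.
\end{enumerate}
For (b), note that before scaling at most $y_i(1-r_j)$ entered client $j$ and at most $y_i$ left it.

\paragraph{The rounding procedure}
Initially all hard clients are \emph{live} and all the remaining facilities are \emph{active}. Apply the following rules one at a time, as long as possible.
\begin{enumerate}
\item A live client with $\sum_{i\text{ open}}a_{ij}/w_i\ge2r_j$ becomes \emph{served}.
\item A live client with $\sum_{i\text{ retired}}a_{ij}\ge r_j/2$ becomes \emph{deferred}.
\item An active facility with $\sum_{j\text{ live}}a_{ij}\le A_i/5$ becomes \emph{retired}.
\end{enumerate}
When no rule applies, play a \emph{round}: each active facility $i$ independently becomes \emph{open} with probability $w_i$. Then return to the rules. Stop when no rule applies and no facility is active.

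\begin{lem}\label{lem:tail}
At termination no client is live. Moreover, there are absolute constants $K$ and $\vartheta<1$ with the following property. Given any history up to the start of a round, a facility is still active at the start of the round $t$ rounds later with probability at most $K\vartheta^t$.
\end{lem}

\begin{proof}
Let $j$ be live when no rule applies. The sum of $a_{ij}$ over the open facilities is at most $2r_j/8$, and over the retired ones it is below $r_j/2$. Hence the active facilities account for at least $r_j/4$. This proves the first statement.

Let $X$ be the increase of $\sum_{i\text{ open}}a_{ij}/(w_ir_j)$ in the next round. It is a sum of independent variables in $[0,1]$ with mean $m\ge1/4$, so $\E X^2\le m^2+m$. The Paley--Zygmund inequality gives $\Pr[X\ge1/8]\ge1/20$. After sixteen such rounds $j$ is no longer live. Thus the probability that it stays live for $t$ rounds is exponentially small in $t$.

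A facility stays active only while $\sum_{j\text{ live}}a_{ij}>A_i/5$, so Markov's inequality finishes the proof.
\end{proof}

In particular, the expected number of rounds is $\OO(\log n)$. Let $h^i_e$ be the total flow of $f^i/w_i$ on the edge $e$.

\begin{lem}\label{lem:route}
There is a relay flow that ends only at open facilities, respects their capacities, and satisfies
\[
z_e\le\OO(x_e)+\sum_{i\notin I\text{ open}}h^i_e .
\]
\end{lem}

\begin{proof}
Only the hard clients remain to be routed. Give client $j$ its demand $r_j$ and visit the applications of the rules in reverse order. We maintain that $j$ holds at most $2r_j$ when it is visited.

A served client $j$ sends its holdings to the open facilities, at most $a_{ij}/w_i$ to facility $i$, along its paths in $f^i$. Rule~1 makes this possible. Facility $i$ receives at most $A_i/w_i\le u_i$ in total.

A deferred client $j$ sends its holdings to the facilities that retired before it was deferred, along its paths and in proportion to $a_{ij}$. By Rule~2, it sends at most $4a_{ij}$ to $i$.

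A retired facility $i$ receives flow only from clients that were live when it retired. These have already been visited, and by Rule~3 they sent at most $4A_i/5$. The other clients account for at least $4A_i/5$ of $A_i$, and have not been visited yet. So $i$ can pass everything on to them, backwards along their paths in $f^i$, sending at most $a_{ij}$ to client $j$.

Consequently a client receives at most $\sum_i a_{ij}=r_j$, as required. Apart from the shipments of served clients, each $f^i$ is used at most five times. By (c) this contributes $\OO(x_e)$ to an edge, as do $g$ and the easy clients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cfl}]
We output the open facilities with an optimal assignment. To apply Lemma~\ref{lem:relay} we need moment bounds on the congestion.

Fix a client $j$. Let $H_i$ be the sum of $h^i_e$ over the edges at $j$. By (b) and (c), $H_i\le2$ and $\sum_i w_iH_i\le6$. Let $Y_t$ be the sum of $H_i$ over the facilities opened in round $t$, and let $Y=\sum_tY_t$. Then $\gamma_j=\OO(1+Y)$.

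Given the past, $Y_t$ is a sum of independent variables in $[0,2]$ with mean
\[
m_t=\sum_{i\text{ active}}w_iH_i\le6.
\]
For a fixed integer $q\ge1$, expanding the power shows that its conditional $q$-th moment is $\OO(m_t)$. Lemma~\ref{lem:tail} gives $\E m_t=\OO(\vartheta^t)$, so $\|Y_t\|_q=\OO(\vartheta^{t/q})$. By Minkowski's inequality, $\|Y\|_q=\OO(1)$. The same argument bounds the moments of the total future contribution, given any history.

Let $E_t$ be the event that a given facility $i$ is active in round $t$. Condition on a history in $E_t$ and on $i$ opening in that round. The contributions to $Y$ of $i$, of the other facilities in round $t$, and of the later rounds all have bounded moments. With $Y_{<t}=\sum_{s<t}Y_s$, the Cauchy--Schwarz inequality gives
\[
\E\bigl[\mathbf 1_{i\text{ opens}}(1+Y)^{p-1}\bigr]
\le\sum_t w_i\,\E\bigl[\mathbf 1_{E_t}\,\OO\bigl((1+Y_{<t})^{p-1}\bigr)\bigr]
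\le\OO(w_i)\sum_t\sqrt{\Pr[E_t]}=\OO(w_i).
\]

In particular $i$ opens with probability $\OO(y_i)$, so the expected opening cost is $\OO(B)$. By Lemmas~\ref{lem:relay} and~\ref{lem:route} and by (c), the expected connection cost is
\[
\OO\Bigl(\sum_e c(e)\bigl(x_e+\sum_i w_ih^i_e\bigr)\Bigr)=\OO(B).\qedhere
\]
\end{proof}

\subsection{Lower bounds}

Discard the facilities with $L_i>|C|$. We begin with centers that meet their lower bounds approximately. For $V\subseteq F$, let $v(x)$ be a member of $V$ nearest to $x$, and let $n_v$ count the clients $j$ with $v(j)=v$.

\begin{lem}\label{lem:centers}
In randomized polynomial time one can find a set $V$ of at most $k$ facilities, at positive mutual distances, such that $n_v\ge3L_v/4$ for all $v\in V$ and $\E\sum_j c(j,v(j))=\OO(\OPT)$.
\end{lem}

\begin{proof}
Let $\rho_i$ be the distance from $i$ to its $\lceil3L_i/4\rceil$-th nearest client, and put $\varphi_i=L_i\rho_i^p$. An optimal facility $i$ serves at least $L_i/4$ clients at distance at least $\rho_i$. So the optimal facilities have total $\varphi$-cost at most $4\,\OPT$.

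Apply Theorem~\ref{thm:cfl} with these opening costs and capacities $|C|$, obtaining a set $S_1$. Replace every point of $S_0$ from Fact~\ref{fact:unc} by its nearest member of $S_1$. The resulting set $S_2\subseteq S_1$ has size at most $k$, and $d(j,S_2)\le2d(j,S_0)+d(j,S_1)$. Its expected opening and connection costs are $\OO(\OPT)$.

Scan $S_2$ by increasing $\rho_i$. Add $i$ to $V$ unless $V$ already has a point within distance $2\rho_i$ of it. Distinct $v,v'\in V$ are then more than $2\max(\rho_v,\rho_{v'})$ apart. All clients within $\rho_v$ of $v$ therefore have $v(j)=v$, which gives $n_v\ge3L_v/4$.

A client $j$ whose nearest member of $S_2$ is $i$ has $d(j,V)\le d(j,i)+2\rho_i$. Fewer than $L_i$ clients are closer to $i$ than $\rho_i$. Hence the sum of $\rho_i^p$ over the clients of $i$ is at most $\varphi_i$ plus their connection cost.
\end{proof}

If $|V|=1$, we assign everyone to its only member and are done. Otherwise put
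\[
\Lambda=\OPT+\sum_j c(j,v(j)),\qquad \ell_v=d(v,V\setminus\{v\}).
\]
Each $v\in V$ has the following \emph{options}, each with a requirement and a price.
\begin{itemize}
\item Open a facility $i$ with $v(i)=v$ and $d(i,v)\le\ell_v$. The requirement is $L_i$ and the price is $n_v\,c(i,v)$.
\item Close. The requirement is $0$ and the price is $n_v\ell_v^p$.
\end{itemize}
Think of $n_v$ units of mass placed at $v$.

\begin{lem}\label{lem:options}
In randomized polynomial time one can choose an option at each $v\in V$ and an integral direct transport of the masses $(n_v)$ after which all requirements are met. The expected total of the prices and the transport cost is $\OO(\Lambda)$.
\end{lem}

\begin{proof}
For $a\in\mathbb Z$, let $R_v(a)$ be the least requirement of an option at $v$ with price at most $2^a$. Let $D_v\le L_v$ be the least requirement at price zero. Build an instance of \textsc{Capacitated Facility Location} by placing at each $v$:
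\begin{itemize}
\item $D_v$ unit demands;
\item a free facility of capacity $n_v$;
\item a facility of cost $2^a$ and capacity $R_v(a-1)-R_v(a)$, whenever this difference is positive.
\end{itemize}

We first bound its optimum. Let $\sigma$ be optimal for the original problem, and let $i$ be its facility nearest to $v$. If $d(i,v)<\ell_v/2$, then $v(i)=v$, and we take the option $i$. Otherwise we close $v$. In both cases the price is at most $2^p\sum_{j:v(j)=v}c(v,\sigma(j))$, so the prices sum to $\OO(\Lambda)$.

Open the free facilities and, at each $v$, all facilities costing less than twice the price. The latter cost at most four times the price. They leave no more demands at $v$ than the requirement. Match these remaining demands to distinct clients $j$ with $v(\sigma(j))=v$, and serve each by the free facility at $v(j)$. Since $d(v(j),v(\sigma(j)))\le2d(v(j),\sigma(j))$, the total cost is $\OO(\Lambda)$.

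Now solve the instance by Theorem~\ref{thm:cfl}. If the most expensive paid facility opened at $v$ costs $2^a$, choose an option of price at most $2^a$ with requirement $R_v=R_v(a)$. If none is opened, choose a free option with requirement $R_v=D_v$. The open capacity at $v$ is at most $n_v+D_v-R_v$.

For $v\ne w$, let $f_{vw}$ count the demands at $w$ served from $v$. The facilities at $v$ serve $D_v-\inn(v)+\out(v)$ demands. Therefore
\[
n_v-\out(v)+\inn(v)\ge R_v,\qquad \out(v)\le n_v+L_v\le3n_v .
\]
Corollary~\ref{cor:relay} turns $f$ into the required direct transport.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Apply Lemma~\ref{lem:options}. Cancel every shipment into a closed center, leaving that mass at its origin. The requirements still hold. It remains to deal with the mass at closed centers.

Draw an arc from each closed center to its nearest other center, breaking ties by a fixed order on unordered pairs. All cycles have length two. In each cycle $\{s,s'\}$, named so that $L_s\le L_{s'}$, delete the arc leaving $s$. We obtain a forest directed towards its roots.

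Process the closed centers from the leaves upwards. If $v$ holds at least $L_v$ units, open the facility $v$ itself. Otherwise send its holdings along its arc. This costs at most $L_v\ell_v^p$, which is at most $4/3$ of its price.

The only unresolved case is a closed root $s$ holding fewer than $L_s$ units. If $s'$ has been opened, send them there, at a cost bounded as above. If not, $s$ holds all the mass that the transport left at $s$ and $s'$. As $n_s+n_{s'}\ge3L_s/2$, the transport moved more than $L_s/2$ units from this pair to open centers. Send the holdings of $s$ to the destination of the cheapest of these units. Up to a constant factor, the cost is at most the price of $s$ plus the transport cost of those units.

The transport and the new shipments together form a flow of expected cost $\OO(\Lambda)$ with $\out(v)\le n_v+L_v\le3n_v$. Corollary~\ref{cor:relay} gives an integral direct transport with the same final masses. All mass now lies at open centers, and each has enough for the lower bound of its facility.

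Finally, identify the units at $v$ with the clients having $v(j)=v$. Assign a client transported to $w$ to the facility opened for $w$. If $w\ne v$, this last step has length at most $\ell_w\le d(v,w)$. The clients staying at $v$ number at most $n_v$, so their last steps are covered by the price. We open at most $|V|\le k$ distinct facilities, and $\E\Lambda=\OO(\OPT)$.
\end{proof}

\section{Capacitated $k$-clustering}\label{sec:cap}

The case $k=1$ is solved by enumeration. Fix an integer $r$ with $2\le r\le k$. For Theorem~\ref{thm:fpt}, a larger $r$ can be replaced by $k$.

\subsection{Instances with few portals}

Take $S_0$ from Fact~\ref{fact:unc} and pad it with copies to exactly $k$ centers. Let $s(x)$ be a center nearest to $x$.

Run Kruskal's algorithm on the centers. The components appearing during the run form a binary hierarchy. Let $w(A)$ be the length of the edge that created component $A$, with $w(A)=0$ for singletons. An \emph{island} is a maximal component with fewer than $r$ centers. For an island $J$, let $\rho_J$ be the value of $w$ at its parent. Every center outside $J$ is at distance at least $\rho_J$ from $J$.

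Pick a center $v_J\in J$. The parent of $J$ has at least $r$ centers and is connected by edges of length at most $\rho_J$. So the ball of radius $r\rho_J$ around $v_J$ contains at least $r$ centers.

Select disjoint balls greedily, by increasing radius, and call their centers \emph{portals}. There are $N\le k/r$ portals. Assign each island to a portal whose ball meets its own and is no larger. Every center of $J$ is within $3r\rho_J$ of that portal.

For each portal $q$ we build a weighted tree $T_q$ rooted at $q$. Put $H_J=(r\rho_J)^p$.
\begin{itemize}
\item The tree contains the hierarchy of each island $J$ assigned to $q$. Component $A$ has height $(r\,w(A))^p$, and the edge weights are differences of heights. The edge from $J$ to the root is weighted so that every center of $J$ is at tree distance $H_J$ from the root.
\item A client or facility $x$ is a leaf, attached to $s(x)$ with weight $c(x,s(x))$.
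\item As an exception, a facility $i$ with $s(i)\in J$ and $c(i,s(i))>H_J$ is attached directly to the root, with weight $H_J+c(i,s(i))$.
\end{itemize}
Write $q(x)$ for the root above a leaf $x$, and $\tau(x)$ for their tree distance. A component $A$ inside an island has diameter at most $r\,w(A)$. It follows that
\begin{equation}\label{eq:dom}
c(x,q(x))=\OO(\tau(x)),\qquad c(x,y)=\OO\bigl(\mathrm{dist}_{T_q}(x,y)\bigr)\ \text{ for leaves $x,y$ of $T_q$}.
\end{equation}

Given real loads on the facilities, the \emph{balance} of a subtree is its total load minus its number of clients. The \emph{tree cost} is the sum, over all edges, of the weight times the absolute balance below the edge. Let $b_q$ be the balance of $T_q$, and let $b_q^\pm=\max(\pm b_q,0)$.

\begin{definition}
A \emph{portal solution} consists of loads, a flow $f$ between the portals, and a vector $\zeta\in[0,1]^C$, such that for every portal $q$
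\[
\inn(q)-\out(q)=b_q,\qquad \out(q)\le b_q^-+\sum_{j\in T_q}\zeta_j .
\]
Its \emph{value} is the tree cost plus $\sum f_{qq'}c(q,q')+\sum_j\zeta_j\tau(j)$.
\end{definition}

\begin{lem}[Embedding]\label{lem:embed}
The optimal loads extend to an integral portal solution of value $\OO(r^p)\,\OPT$ in which $\out(q)=\sum_{j\in T_q}\zeta_j$ for all $q$.
\end{lem}

\begin{proof}
Let client $j$ be optimally assigned to $i$. If they lie in the same tree, route one unit along the tree path. Otherwise route it up to $q(j)$, across to $q(i)$ and down to $i$, and set $\zeta_j=1$. All other entries of $\zeta$ are zero. The value is at most twice the total cost of these routes.

Put $e_j=d(j,i)+d(j,s(j))$. Then $d(i,s(i))\le e_j$ and $d(s(j),s(i))\le2e_j$. If the two centers lie in one island, their lowest common component $A$ has $w(A)\le2e_j$. If they lie in different islands $J,J'$, then $\rho_J,\rho_{J'}\le2e_j$, and the two portals are within $\OO(re_j)$ of each other. If $i$ is attached directly to the root, then $H_J\le e_j^p$ for the island of $s(i)$.

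In every case the route costs $\OO(r^pe_j^p)$, and $\sum_j e_j^p=\OO(\OPT)$.
\end{proof}

\begin{lem}[Going back]\label{lem:back}
A portal solution of value $Z$ yields a fractional assignment with the same loads and connection cost $\OO(Z)$.
\end{lem}

\begin{proof}
The tree cost of $T_q$ is the cost of a transport in the tree. It assigns client mass to facilities, exports $b_q^-$ units of client mass to the root, and fills $b_q^+$ vacant units of load from the root.

The quantity $R_q=\out(q)-b_q^-=\inn(q)-b_q^+$ is nonnegative. Choose $R_q$ units of \emph{relay mass} among the clients of $T_q$, at most $\zeta_j$ from client $j$. Identify the flow leaving $q$ with the exported mass and the relay mass. Identify the flow entering $q$ with the vacant load and, again, the relay mass.

We form a relay flow with the clients as carriers, and the facilities and portals as sites. Assignments inside a tree are made directly. A unit of $f$ that leads from client $j$ to a vacancy at $i$ uses the arc $j\to i$. A unit that leads from $j$ to relay mass of $j'$ uses the arcs $j\to q(j')\to j'$.

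Each client has net outflow one and congestion at most three. Each facility receives its load, and each portal has net inflow zero. By~\eqref{eq:dom} the flow has total cost $\OO(Z)$, so Lemma~\ref{lem:relay} applies.
\end{proof}

For a subtree $T$, let $G_T(t,b)$ be the least tree cost of opening $t$ of its facilities, with feasible integral loads and balance $b$. We include the edge above $T$, if there is one. As in~\cite{ABMMW}, these tables are computed bottom-up in polynomial time. At a facility we list the permitted loads. At an inner node we combine the children by adding counts and balances, and then charge $|b|$ times the weight of the edge above. Lower bounds affect only the leaves.

\subsection{No violations}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Let $Z$ be the value of the solution from Lemma~\ref{lem:embed}. By trying zero and powers of two, guess $B$ with $Z\le B\le2Z$. Guess nonnegative integers $\beta_q$ with $\sum_q\beta_q\le2N$; there are $2^{\OO(N)}$ choices. For each portal, select as many clients of $T_q$ as possible, by increasing $\tau$, subject to their total $\tau$ being at most $\beta_qB/N$. Let $R_q$ be their number.

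For the solution from Lemma~\ref{lem:embed}, consider the guess
\[
\beta_q=\Bigl\lceil\frac NB\sum_{j\in T_q}\zeta_j\tau(j)\Bigr\rceil,
\]
or $\beta_q=0$ if $B=0$. It is admissible and gives $R_q\ge\out(q)$.

Place three \emph{terminals} at each portal. The first sends $R_q$ units and the second receives $R_q$ units. The third chooses a pair $(t,b)$ at cost $G_{T_q}(t,b)$; it receives $b$ units if $b\ge0$ and sends $-b$ units otherwise. We minimize the costs of the choices plus the cost of a direct transport from senders to receivers, subject to $\sum t\le k$.

For the above guess the optimum is at most $Z$: use the loads and the flow of Lemma~\ref{lem:embed}, and match the unused units within each portal. Conversely, let $\zeta$ indicate the selected clients. Then any solution of the terminal problem is a portal solution, whose value exceeds its cost by at most $2B$. By Lemma~\ref{lem:back}, it suffices to solve the terminal problem for every guess and return the best resulting assignment.

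Guess which of the third terminals send. A transportation problem has an integral optimum supported on a forest. Adding edges with zero flow makes it a spanning tree. We use dynamic programming over subsets, in the style of Dreyfus and Wagner~\cite{DW}.

Let $g_w(t,b)$ be the cost for terminal $w$ to open $t$ facilities and have net inflow $b$, infinite if this is not permitted. For a set $X$ of terminals and $v\in X$, let $A(X,v,t,\beta)$ be the least cost of choices for $X\setminus\{v\}$ together with a flow on a tree spanning $X$. The choices open $t$ facilities in total. The flow realizes them and has net inflow $\beta$ at $v$.

For singletons the only finite entry is $A(\{v\},v,0,0)=0$. Splitting off the subtree $Y$ of a child $w$ of $v$ gives
\[
A(X,v,t,\beta)=\min\bigl\{A(X\setminus Y,v,t_1,\beta-\psi)+A(Y,w,t_2,\beta')+g_w(t_3,\beta'-\psi)+|\psi|\,c(v,w)\bigr\}.
\]
Here $w\in Y\subseteq X\setminus\{v\}$ and $t_1+t_2+t_3=t$. The signed flow $\psi$ from $w$ to $v$ must be zero or run from a sender to a receiver. At the end we add the cost $g_v$ of the root's own choice and require at most $k$ facilities in total. All flows are integers of absolute value at most $2|C|$, so the running time is $3^{3N}n^{\OO(1)}$.
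\end{proof}

\subsection{Polynomial time with $(1+\eps)k$ facilities}

In this subsection there are no lower bounds. A \emph{branch} is a subtree hanging from a root, so it is either an island or a single facility.

\begin{lem}\label{lem:mix}
Consider a probability distribution over solutions of one branch, with mean number of facilities $\bar t$, mean balance $\bar b$ and mean tree cost $\bar G$. One can find real loads of balance $\bar b$ that respect the capacities, use at most $(1+2/r)\bar t+2$ facilities, and have tree cost $\OO(r^4)\bar G$.
\end{lem}

\begin{proof}
If the branch is a single facility, give it its mean load. So consider an island $J$.

Suppose first that $\bar t\ge r^2$. The mean loads $\lambda_i$ have tree cost at most $\bar G$, by convexity, and satisfy $\sum_i\lambda_i/u_i\le\bar t$. At each center separately, minimize the cost of the facility edges over $0\le\lambda_i\le u_i$, keeping $\sum\lambda_i$ and $\sum\lambda_i/u_i$ fixed. An extreme optimum has at most two loads strictly between their bounds. Thus at most $\bar t+2r\le(1+2/r)\bar t$ facilities are used.

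Now let $\bar t<r^2$. By Markov's inequality, a random solution uses at most $\bar t+1$ facilities with probability at least $1/(\bar t+1)$. So some solution uses $t_1\le\bar t+1$ facilities and costs at most $(\bar t+1)\bar G$. Let $b_1$ be its balance and put $\Delta=|\bar b-b_1|$.

Every leaf is at distance at least $H_J$ from the root, so a solution of balance $b$ costs at least $H_J|b|$. Hence $H_J\Delta\le(\bar t+2)\bar G$. Every facility of the branch is within $2H_J$ of the root, so changing a load by one changes the cost by at most $2H_J$. We modify the solution as follows.
\begin{itemize}
\item If $b_1\ge\bar b$, decrease the loads by $\Delta$ in total.
\item Otherwise, if some unopened facility has capacity at least $\Delta$, open it with load $\Delta$.
\item Otherwise, switch to the $\lfloor\bar t\rfloor+1$ facilities of largest capacity, or to all facilities if there are fewer.
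\end{itemize}
In the last case the new facilities can hold the mean total load, since the sum of the $t$ largest capacities is nondecreasing and concave in $t$. They include every facility of capacity at least $\Delta$, because there are at most $t_1$ of those. So the facilities we close carried at most $t_1\Delta$. Keep the other loads, and place the removed load and $\Delta$ further units in the free capacity.

In all cases we use at most $\bar t+2$ facilities and change the loads by at most $(2t_1+1)\Delta$ in total. The resulting cost is $\OO(r^4)\bar G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Let $r=\lceil6/\eps\rceil$. If $k<r$, apply Theorem~\ref{thm:fpt} with parameter $k$. This takes polynomial time and has ratio $\OO(\eps^{-p})$.

Otherwise solve the following linear program. Its variables are a distribution over the finite table entries of each branch, a flow $f$ between the portals, and $\zeta\in[0,1]^C$. The expected number of facilities is at most $k$. For each portal, $\inn(q)-\out(q)$ equals the expected balance of $T_q$, and $\out(q)\le\sum_{j\in T_q}\zeta_j$. The objective is the expected value. By Lemma~\ref{lem:embed}, the optimum is $\OO(r^p)\,\OPT$.

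Fix $f$ and $\zeta$, and take an extreme optimum in the remaining variables. Only $N+1$ constraints link different branches, so at most $N+1\le2k/r$ branches use more than one table entry. Apply Lemma~\ref{lem:mix} to these.

All balances are preserved. We obtain a portal solution of value $\OO(r^{p+4})\,\OPT$ that uses at most
\[
k+2k/r+2(N+1)\le(1+\eps)k
\]
facilities. Lemma~\ref{lem:back} gives a fractional assignment to them within the capacities, and hence an integral one.
\end{proof}

\section{Conclusions and open problems}

We have shown that lower-bounded $k$-means, and capacitated facility location with squared distances, admit constant factor approximations in polynomial time with no violation. The same holds for every fixed power of a metric.

For capacitated $k$-means our results fall short of this: we need either time $2^{\delta k}n^{\OO(1)}$ or $\eps k$ additional facilities. A polynomial time constant factor with arbitrary capacities remains open, and even a polylogarithmic factor would be of interest. The loss $r^p$ comes from sending all traffic between islands through portals, so a better tradeoff would have to spread this traffic over many relays.

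Finally, our constants grow with $p$, even after taking $p$-th roots. We do not know whether Theorems~\ref{thm:cfl} and~\ref{thm:lb} hold with a ratio in the $\ell_p$ norm that is independent of $p$.

\begin{thebibliography}{99}
\bibitem{ABMMW} M.~Adamczyk, J.~Byrka, J.~Marcinkowski, S.~M. Meesum, and M.~W{\l}odarczyk. Constant factor FPT approximation for capacitated $k$-median. ESA 2019. arXiv:1809.05791.
\bibitem{ASS} H.-C. An, M.~Singh, and O.~Svensson. LP-based algorithms for capacitated facility location. \emph{SIAM J. Comput.}, 2017.
\bibitem{AS} A.~Arutyunova and M.~Schmidt. Achieving anonymity via weak lower bound constraints for $k$-median and $k$-means. STACS 2021.
\bibitem{CMD} K.~Cheng, G.~Mo, and H.~Ding. Constant-factor approximation for capacitated clustering in low dimension with $(1+\epsilon)k$ centers. arXiv:2610.40625, 2026.
\bibitem{CL} V.~Cohen-Addad and J.~Li. On the fixed-parameter tractability of capacitated clustering. ICALP 2019. arXiv:2208.14129.
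\bibitem{CHK} M.~Cygan, M.~Hajiaghayi, and S.~Khuller. LP rounding for $k$-centers with non-uniform hard capacities. FOCS 2012.
\bibitem{DaL} H.~Dai and S.~Li. Simpler algorithms for capacitated $k$-median with $(1+\epsilon)$-violations using new inequalities. arXiv:2610.23348, 2026.
\bibitem{DeL} G.~Demirci and S.~Li. Constant approximation for capacitated $k$-median with $(1+\epsilon)$-capacity violation. ICALP 2016.
\bibitem{DW} S.~E. Dreyfus and R.~A. Wagner. The Steiner problem in graphs. \emph{Networks}, 1971.
\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{GT} A.~Gupta and K.~Tangwongsan. Simpler analyses of local search algorithms for facility location. arXiv:0809.2554, 2008.
\bibitem{Li16} S.~Li. Approximating capacitated $k$-median with $(1+\epsilon)k$ open facilities. SODA 2016.
\bibitem{LiLB} S.~Li. On facility location with general lower bounds. SODA 2019.
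\bibitem{PTW} M.~P\'al, \'E.~Tardos, and T.~Wexler. Facility location with nonuniform hard capacities. FOCS 2001.
\bibitem{Pey} R.~Peyre. Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. \emph{ESAIM: COCV}, 2018.
\bibitem{Svi} Z.~Svitkina. Lower-bounded facility location. \emph{ACM Trans. Algorithms}, 2010.
\end{thebibliography}

\end{document}
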